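\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\e{\mathrm{e}}
\newcommand{\bom}{{\boldsymbol{\omega}}}
\newcommand{\Vp}{V_{\mathrm{per}}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\W}{\mathcal{W}_\Lambda}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\pa}[1]{\left( #1 \right)}
\newcommand{\up}[1]{^{(#1)}}

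\begin{document}

\title[Local Wegner estimates from the Poincar\'e inequality]{Local Wegner and Lifshitz tails estimates from the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 82B44; Secondary 47B80, 60H25, 81Q10}

\begin{abstract}
We give an elementary proof of the local Wegner estimates of Combes, Germinet and Klein for continuous generalized Anderson Hamiltonians. It consists of applying the Poincar\'e inequality to an exponentially weighted eigenfunction, and then averaging over one random variable. Both of their estimates at the bottom of the spectrum follow from a single bound, which is proved without multiscale analysis and without assuming Lifshitz tails for the integrated density of states. As an application, we obtain the Lifshitz tails bound for the differentiated density of states with a logarithmic improvement.
\end{abstract}

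\maketitle

\section{Introduction}

This paper contains a short proof of the local Wegner estimates of Combes, Germinet and Klein \cite[Theorem~2.3]{CGK}, including those whose constants vanish at the bottom of the spectrum. We keep their hypotheses and obtain somewhat better constants.

The operators in question are the generalized Anderson Hamiltonians
\begin{equation}\label{H}
H_\bom=-\Delta+\Vp+V_\bom \quad\text{on } \mathrm{L}^2(\R^d),\qquad V_\bom(x)=\sum_{k\in\Z^d}\omega_k\,u(x-k).
\end{equation}
Here $\Vp$ is real, bounded and $q\Z^d$-periodic for some $q\in\N$, and $u\ge0$ is bounded with compact support. The random variables $\omega_k$ are independent, and their distributions $\mu_k$ may vary with $k$. We write $u_k=u(\cdot-k)$. The regularity of a probability measure $\mu$ is measured by
\[
S_\mu(s)=\sup_{t\in\R}\mu([t,t+s]),\qquad
Q_\mu(s)=\begin{cases}\norm{\rho}_\infty s&\text{if $\mu$ has a bounded density $\rho$,}\\ 8S_\mu(s)&\text{otherwise.}\end{cases}
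\]

From the theory of random operators our proof takes only the standard spectral averaging estimate, which is also an input in \cite{CGK}. Let $T$ and $0\le U\le1$ be self-adjoint operators on a Hilbert space, and let $\mu$ be a compactly supported probability measure with no atoms. Then for every vector $\varphi$ and every bounded interval $I$,
\begin{equation}\label{sa}
\int\mathrm{d}\mu(t)\scal{\sqrt U\varphi,\chi_I(T+tU)\sqrt U\varphi}\le Q_\mu(\abs I)\norm{\varphi}^2 .
\end{equation}
See \cite[Corollary~4.2]{CH} and \cite[Eq.~(3.16)]{CHK}; the form above is the one recorded in \cite[Section~3]{CGK2}.

Let $P_\bom\up{\Lambda}(I)$ be the spectral projection for the restriction of $H_\bom$ to a box $\Lambda$, and let $Q_\Lambda=\max_{k\in\Lambda\cap\Z^d}Q_{\mu_k}$. The Wegner estimate \cite{W,CH,CHK} bounds $\E\{\tr P_\bom\up{\Lambda}(I)\}$ by a multiple of $Q_\Lambda(\abs I)\abs\Lambda$. A \emph{local} Wegner estimate, a notion due to \cite{CGK}, bounds the contribution of each site separately:
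\begin{equation}\label{LW}
\W(I):=\max_{j\in\Lambda\cap\Z^d}\E\set{\tr P_\bom\up{\Lambda}(I)u_j}\le K_{LW}\,Q_\Lambda(\abs I).
\end{equation}
Following earlier work under a double covering condition \cite{CGK2} and on the lattice \cite{CGK3}, three estimates of this type were proved in \cite{CGK}. The first holds at all energies, and rests on a trace inequality and on kernel decay for smooth functions of Schr\"odinger operators \cite{GKdecay}. In the other two, $K_{LW}\to0$ at the bottom of the spectrum. Both use heat semigroup comparisons. In addition, one needs Lifshitz tails for the integrated density of states, and the other needs the Wegner estimate of \cite{CHK} and the bootstrap multiscale analysis \cite{GKboot}.

We use none of these tools. If an eigenfunction with eigenvalue at most $E_0$ is multiplied by a weight that decays at rate $\kappa$, the product has energy at most $E_0+\kappa^2$. By the Poincar\'e inequality, its norm is then controlled by its means over sufficiently small boxes, and these means can be fed into \eqref{sa}. When $E_0$ is small, the only boxes that have to be kept are those in which most of the random variables are small. This is a rare event, and it remains rare if we disregard the one variable that is used in \eqref{sa}.

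The ingredients are well known. Wegner estimates were derived from Neumann decompositions and spectral averaging in \cite{KoS,CH}. The closest argument to ours is that of Combes and Hislop \cite[Section~2]{CH2}, who bound the full trace by applying a Poincar\'e inequality to eigenfunctions on unit cubes. Their inequality for one cube contains a boundary term, which cancels on summing over all cubes. We localize instead with a weight, as in Agmon's method \cite{A}. The use of boxes of side proportional to $E_0^{-1/2}$ and of a large deviation bound comes from the proofs of Lifshitz tails in \cite{KM,S}, and the use of the periodic ground state from \cite{KS1,KS2,M}. The idea of making the small factor independent of the averaged variable is already in \cite{CGK2,CGK3,CGK}. What we add is the way these are combined: the Lifshitz tails argument is run on a weighted eigenfunction, before any average is taken.

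\section{Results}

We adopt the setting of \cite{CGK}. Let $\Lambda_L(x)=x+[-\frac L2,\frac L2[^d$. The characteristic function of a set $B$ is $\chi_B$, and $\chi_k=\chi_{\Lambda_1(k)}$. Subscripts on a constant list the quantities on which it may depend; its value may change from line to line.

\begin{definition}\label{defH}
The operator \eqref{H} is a (normalized) generalized Anderson Hamiltonian if:
\begin{enumerate}[(a)]
\item $H_0=-\Delta+\Vp$ satisfies $\inf\sigma(H_0)=0$;
\item $\norm u_\infty=1$ and $u_-\chi_{\Lambda_{\delta_-}(0)}\le u\le\chi_{\Lambda_{\delta_+}(0)}$ for some $u_-,\delta_\pm\in\,]0,\infty[$;
\item the $\mu_k$ have no atoms and are all supported in one interval $[0,M]$.
\end{enumerate}
It has a spine of order $K\in\N$ if, on some translate $\Gamma\subset\Z^d$ of $K\Z^d$, all the $\mu_k$ equal one measure $\mu_\Gamma$. It is an Anderson Hamiltonian if it has a spine of order $1$.
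\end{definition}

By a box we will mean $\Lambda=\Lambda_L(j_0)$ with $j_0\in\Z^d$, $L\in2q\N$ and $L>\delta_+$. It is regarded as the torus $\R^d/L\Z^d$, with distance $d_\Lambda$, and we put $\tL=\Lambda\cap\Z^d$. For $k\in\tL$, the $L\Z^d$-periodizations of $u_k$ and $\chi_k$ are again denoted by $u_k$ and $\chi_k$. The finite volume operator is
\[
H_\bom\up{\Lambda}=-\Delta+\Vp+V_\bom\up{\Lambda}\quad\text{on }\mathrm{L}^2(\Lambda),\qquad V_\bom\up{\Lambda}=\sum_{k\in\tL}\omega_ku_k,
\]
with periodic boundary condition, and $P_\bom\up{\Lambda}(I)=\chi_I(H_\bom\up{\Lambda})$. The covering condition $\delta_-\ge1$ gives
\begin{equation}\label{cover}
u_k\ge u_-\chi_k\quad\text{for }k\in\tL,\qquad\text{where}\quad\sum_{k\in\tL}\chi_k=1 .
\end{equation}
We write $\Vp^-$ for the negative part of $\Vp$.

\begin{theorem}\label{thmmain}
Consider a generalized Anderson Hamiltonian with $\delta_-\ge1$, a box $\Lambda$ of side $L$, an energy $E_0>0$, and an interval $I\subset[0,E_0]$.
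\begin{enumerate}[(i)]
\item The estimate \eqref{LW} holds with
\begin{equation}\label{est1}
K_{LW}=C_{d,\norm{\Vp^-},\delta_+}\,u_-^{-1}(1+E_0)^{\frac d2}.
\end{equation}

\item Assume that there is a spine $\Gamma$ of order $K$, and let $\eta\in\,]0,\frac d2[$. There is $E_1=E_1(\eta,d,\Vp,\delta_+,u_-,\mu_\Gamma,K)>0$ such that, if $E_0<E_1$ and $L\ge E_0^{-1/2}$, then \eqref{LW} holds with
\begin{equation}\label{est2}
K_{LW}=\e^{-E_0^{-\frac d2+\eta}}.
\end{equation}

\item Assume that there is a spine $\Gamma$ of order $K$, and that $S_{\mu_\Gamma}(s)\le C_\Gamma s^\alpha$ for $s\in[0,1]$, where $\alpha\in\,]0,1]$. There are $E_1=E_1(d,\Vp,K)\in\,]0,1]$ and $C'=C_{d,\Vp,\delta_+,u_-,K}$ such that, if $E_0\le E_1$ and $L\ge2K$, then \eqref{LW} holds with
\begin{equation}\label{est3}
K_{LW}=C'\,C_\Gamma E_0^\alpha .
\end{equation}
If moreover $E_0\le(6\alpha C_\Gamma^{1/\alpha})^{-1}$, then for every $\eta\in\,]0,1[$ it also holds with either of the constants
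\begin{equation}\label{est3b}
2C'\pa{C_\Gamma\pa{2\alpha E_0\log\tfrac1{2\alpha E_0C_\Gamma^{1/\alpha}}}^\alpha}^{1-\eta},\qquad C'\,C_\Gamma E_0^{\alpha(1-\frac\eta2)}.
\end{equation}
\end{enumerate}
In each case we have the Wegner estimate
\begin{equation}\label{Weg}
\E\set{\tr P_\bom\up{\Lambda}(I)}\le u_-^{-1}K_{LW}\,Q_\Lambda(\abs I)\abs\Lambda .
\end{equation}
\end{theorem}

This contains all of \cite[Theorem~2.3]{CGK}. The constant given there for (i) is
\[
C_{d,\norm{\Vp^-},\delta_+}\,u_-^{-\frac32}(1+E_0)^{2\lfloor\frac d4\rfloor+2}\pa{1+\log(1+E_0)},
\]
which dominates \eqref{est1} since $u_-\le1$. Part (ii) is unchanged, except that the condition on $L$ is now explicit. Part (iii) is stated there for large $L\in2qK\N$ and with the constants \eqref{est3b}, the role of $C_\Gamma$ being played by a H\"older constant of a measure $(1+t^{m_d})\,\mathrm{d}\mu_\Gamma(t)$. That measure dominates $\mu_\Gamma$, so its H\"older constant is an admissible choice of $C_\Gamma$.

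Parts (ii) and (iii) are two special cases of the following bound, in which no constant depends on the probability distributions.

\begin{theorem}\label{thmlow}
In the setting of Theorem~\ref{thmmain}, assume that there is a spine $\Gamma$ of order $K$. There are constants $c=c_{d,\Vp,K}\in\,]0,\frac1{2K}]$ and $b=b_{d,\Vp,u_-,K}>0$ such that, whenever
\begin{equation}\label{defr}
r:=\left\lfloor\min\set{\tfrac L{2K},\,cE_0^{-\frac12}}\right\rfloor\ge1,
\end{equation}
we have
\begin{equation}\label{low}
\W(I)\le C_{d,\Vp,\delta_+,u_-,K}\,\bigl(8\mu_\Gamma([0,bE_0])\bigr)^{r^d}\,Q_\Lambda(\abs I).
\end{equation}
\end{theorem}

For an Anderson Hamiltonian, the integrated density of states $N(E)$ is, for a.e.\ $E$, the almost sure limit of $\abs\Lambda^{-1}\tr P_\bom\up{\Lambda}(]-\infty,E])$ as $L\to\infty$ (see \cite{PF}). Its derivative $n(E)$ exists almost everywhere. The next statement sharpens \cite[Corollary~2.4]{CGK}.

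\begin{corollary}\label{cor}
Consider an Anderson Hamiltonian with $\delta_-\ge1$ whose single-site distribution has a bounded density $\rho$. There is $c'>0$ such that
\[
n(E)\le\exp\pa{-c'E^{-\frac d2}\log\tfrac1E}\quad\text{for almost every sufficiently small }E>0 .
\]
\end{corollary}

\section{Proof of the local Wegner estimates}

We fix $\Lambda$, $I\subset[0,E_0]$ and $j\in\tL$, and drop the superscript $\Lambda$. In particular $V_\bom=V_\bom\up{\Lambda}\ge0$. All functions are real, integrals without a domain are over the torus, and $\norm{\cdot}$ is the norm of $\mathrm{L}^2(\Lambda)$. The sum $\sum_\psi$ runs over an orthonormal basis of the range of $P=P_\bom\up{\Lambda}(I)$ consisting of real eigenfunctions. Since the potentials are bounded, eigenfunctions are $C^1$ by elliptic regularity.

\subsection{Two simple lemmas}

\begin{lemma}\label{lemid}
Let $V$ be bounded, let $(-\Delta+V)\psi=E\psi$ on the torus, and let $h$ be a Lipschitz function on the torus. Then
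\begin{equation}\label{id}
\int\pa{\abs{\nabla(h\psi)}^2+V(h\psi)^2}=\int\pa{Eh^2+\abs{\nabla h}^2}\psi^2 .
\end{equation}
\end{lemma}

\begin{proof}
Test the equation against $h^2\psi$, and use
$\nabla\psi\cdot\nabla(h^2\psi)=\abs{\nabla(h\psi)}^2-\abs{\nabla h}^2\psi^2$.
\end{proof}

\begin{lemma}\label{lemav}
Let $k\in\tL$, let $g\in\mathrm{L}^2(\Lambda)$ be nonrandom with $g=\chi_kg$, and let $A$ be an event determined by $\set{\omega_i}_{i\ne k}$. Then
\[
\E\Bigl\{\chi_A\sum_\psi\scal{g,\psi}^2\Bigr\}\le u_-^{-1}\,\P(A)\norm g^2Q_\Lambda(\abs I).
\]
\end{lemma}

\begin{proof}
By \eqref{cover} we can write $g=\sqrt{u_k}\,\varphi$ with $\norm\varphi^2\le u_-^{-1}\norm g^2$. The sum equals $\scal{\sqrt{u_k}\varphi,P\sqrt{u_k}\varphi}$. Integrate first in $\omega_k$, using \eqref{sa}.
\end{proof}

\subsection{The weight and the Poincar\'e inequality}

For $\kappa\in\,]0,1]$ let $\theta(x)=\e^{-\kappa d_\Lambda(x,j)}$. Then
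\begin{equation}\label{theta}
\abs{\nabla\theta}\le\kappa\theta\ \text{ a.e.},\qquad\norm\theta^2\le\min\set{L^d,C_d\,\kappa^{-d}},\qquad u_j\le\e^{\sqrt d\,\delta_+}\theta^2 .
\end{equation}
By the last of these,
\begin{equation}\label{trace}
\tr Pu_j\le\e^{\sqrt d\,\delta_+}\sum_\psi\norm{\theta\psi}^2 .
\end{equation}
By the first and Lemma~\ref{lemid}, each $\psi$ in this sum satisfies
\begin{equation}\label{energy}
\int\pa{\abs{\nabla(\theta\psi)}^2+(\Vp+V_\bom)(\theta\psi)^2}\le(E_0+\kappa^2)\norm{\theta\psi}^2 .
\end{equation}

Let $B$ be a rectangle with sides of length at most $s$, and let $f_B$ be the mean over $B$ of $f\in H^1(B)$. The first nonzero Neumann eigenvalue of $B$ is at least $\pi^2s^{-2}$, so
\begin{equation}\label{Poin}
\int_Bf^2-\abs Bf_B^2=\int_B(f-f_B)^2\le\frac{s^2}{\pi^2}\int_B\abs{\nabla f}^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thmmain}(i)}

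Take $\kappa=1$ and $\ell=\bigl\lceil(1+E_0+\norm{\Vp^-}_\infty)^{1/2}\bigr\rceil$. By \eqref{energy}, the function $f=\theta\psi$ satisfies $\int\abs{\nabla f}^2\le\ell^2\norm f^2$. Cut each unit cube $\Lambda_1(k)$, $k\in\tL$, into cubes $B$ of side $\ell^{-1}$. Summing \eqref{Poin} over all of them gives $\norm f^2\le\frac12\norm f^2+\sum_B\abs Bf_B^2$, that is,
\[
\norm{\theta\psi}^2\le2\ell^d\sum_B\scal{\chi_B\theta,\psi}^2 .
\]
Sum over $\psi$ and apply Lemma~\ref{lemav} to each $g=\chi_B\theta$, with $A$ the sure event:
\[
\E\Bigl\{\sum_\psi\norm{\theta\psi}^2\Bigr\}\le2\ell^du_-^{-1}\norm\theta^2Q_\Lambda(\abs I).
\]
In view of \eqref{theta} and \eqref{trace}, this proves (i). \qed

\subsection{Proof of Theorem~\ref{thmlow}}

The bottom of the spectrum of $H_0$ is its lowest periodic eigenvalue, and the corresponding eigenfunction is strictly positive (see \cite[Sections~XIII.12 and XIII.16]{RS} and \cite{KS2}). Thus there is a $q\Z^d$-periodic $C^1$ function $\phi$ with
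\[
H_0\phi=0,\qquad 0<a\le\phi\le1,
\]
where $a$ depends only on $d$ and $\Vp$. Since $L\in q\N$, $\phi$ is a function on the torus. Set
\begin{equation}\label{consts}
\gamma=(4K)^d,\quad c=\frac a{8K\sqrt\gamma},\quad b=\frac{8\gamma}{a^2u_-},\quad m=r^d,\quad p=\mu_\Gamma([0,bE_0]).
\end{equation}
We take $\kappa=\sqrt{E_0}$, which is at most $1$ because $r\ge1$, and let $f=\theta\psi/\phi$.

Lemma~\ref{lemid}, applied to the solution $\phi$ with $h=f$, shows that the left side of \eqref{energy} equals $\int\phi^2(\abs{\nabla f}^2+V_\bom f^2)$. Since $\phi\ge a$ and $\norm{\theta\psi}\le\norm f$, we get
\begin{equation}\label{energy2}
\frac{a^2}{4E_0}\int\pa{\abs{\nabla f}^2+V_\bom f^2}\le\frac12\norm f^2 .
\end{equation}

Since $L\ge2Kr$, we can partition $\tL$ into sets $\widetilde B$, each a product of $d$ runs of consecutive integers with between $2Kr$ and $4Kr$ elements. The rectangles $B=\bigcup_{k\in\widetilde B}\Lambda_1(k)$ tile the torus, and $\abs B=\#\widetilde B\le\gamma m$. Each $\widetilde B$ contains at least $(2r)^d\ge2m$ points of $\Gamma$, and we fix a set $\Gamma_B$ of exactly $2m$ of them.

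Call a site $i$ \emph{low} if $\omega_i\le bE_0$. Call $B$ \emph{bad} if more than $m$ sites of $\Gamma_B$ are low, and \emph{good} otherwise. For $k\in\widetilde B$, let $A_k$ be the event that at least $m$ sites of $\Gamma_B\setminus\set k$ are low. This event does not involve $\omega_k$, it occurs whenever $B$ is bad, and
\begin{equation}\label{prob}
\P(A_k)\le\binom{2m}mp^m\le(4p)^m .
\end{equation}

For every $B$, the inequality \eqref{Poin} with $s=4Kr\le4KcE_0^{-1/2}$ gives
\begin{equation}\label{osc}
3\gamma\int_B(f-f_B)^2\le\frac{a^2}{4E_0}\int_B\abs{\nabla f}^2 .
\end{equation}
It remains to estimate $\abs Bf_B^2$. If $B$ is good, then by \eqref{cover} we have $V_\bom\ge u_-bE_0$ on a set $G\subset B$ of measure $m\ge\abs B/\gamma$. Therefore
\begin{align}
\abs Bf_B^2\le\gamma\int_Gf_B^2&\le2\gamma\int_B(f-f_B)^2+2\gamma\int_Gf^2\label{good}\\
&\le2\gamma\int_B(f-f_B)^2+\frac{a^2}{4E_0}\int_BV_\bom f^2 .\notag
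\end{align}
If $B$ is bad, then by the Cauchy--Schwarz inequality
\begin{equation}\label{bad}
\abs Bf_B^2\le\sum_{k\in\widetilde B}\scal{\chi_k,f}^2=\sum_{k\in\widetilde B}\chi_{A_k}\scal{g_k,\psi}^2,\qquad\text{where } g_k=\chi_k\theta/\phi .
\end{equation}
Now sum $\int_Bf^2=\int_B(f-f_B)^2+\abs Bf_B^2$ over all $B$. Using \eqref{osc}--\eqref{bad} and $1+2\gamma\le3\gamma$, we find
\[
\norm f^2\le\frac{a^2}{4E_0}\int\pa{\abs{\nabla f}^2+V_\bom f^2}+\sum_{k\in\tL}\chi_{A_k}\scal{g_k,\psi}^2 .
\]
By \eqref{energy2} the first term on the right can be absorbed, and so
\begin{equation}\label{key}
\norm{\theta\psi}^2\le\norm f^2\le2\sum_{k\in\tL}\chi_{A_k}\scal{g_k,\psi}^2 .
\end{equation}

The functions $g_k$ are nonrandom, and $\sum_k\norm{g_k}^2\le a^{-2}\norm\theta^2$. Summing \eqref{key} over $\psi$ and using Lemma~\ref{lemav} and \eqref{prob}, we obtain
\[
\E\Bigl\{\sum_\psi\norm{\theta\psi}^2\Bigr\}\le2a^{-2}u_-^{-1}(4p)^m\norm\theta^2Q_\Lambda(\abs I).
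\]
Finally, by \eqref{defr} either $L\le4Kr$ or $\kappa^{-1}\le2r/c$. In both cases \eqref{theta} gives $\norm\theta^2\le C_{d,\Vp,K}\,m\le C_{d,\Vp,K}\,2^m$. Together with \eqref{trace}, this is \eqref{low}. \qed

\subsection{Proof of the remaining statements}

Let $p$ be as in \eqref{consts}, and write $C=C_{d,\Vp,\delta_+,u_-,K}$.

\begin{proof}[Proof of Theorem~\ref{thmmain}(ii)]
As $\mu_\Gamma$ has no atom at $0$, for small $E_0$ we have $8p\le\e^{-1}$ and $cE_0^{-1/2}\ge1$. If $L\ge E_0^{-1/2}$, then $r=\lfloor cE_0^{-1/2}\rfloor\ge\frac c2E_0^{-1/2}$, because $c\le\frac1{2K}$. Hence \eqref{low} gives \eqref{LW} with the constant $C\exp\bigl(-(c/2)^dE_0^{-d/2}\bigr)$. This is at most \eqref{est2} for all sufficiently small $E_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}(iii)]
Take $E_1=c^2$, so that $r\ge1$ for $E_0\le E_1$ and $L\ge2K$. Then $\W(I)\le8Cp\,Q_\Lambda(\abs I)$: this follows from \eqref{low} if $8p\le1$, and from part (i) if $8p>1$. Since
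\[
p\le\lceil b\rceil S_{\mu_\Gamma}(E_0)\le\lceil b\rceil C_\Gamma E_0^\alpha,
\]
we get \eqref{est3}. The second constant in \eqref{est3b} is at least \eqref{est3} because $E_0\le1$. So is the first, since $x=2\alpha E_0C_\Gamma^{1/\alpha}\le\frac13$ and $(2\alpha)^{-\alpha}\le2$ imply
\[
C_\Gamma E_0^\alpha\le2x^\alpha\le2x^{\alpha(1-\eta)}\le2\pa{x\log\tfrac1x}^{\alpha(1-\eta)} .\qedhere
\]
\end{proof}

The Wegner estimate \eqref{Weg} follows from \eqref{LW} by summing over $j\in\tL$, since $\sum_ju_j\ge u_-$ by \eqref{cover}. The proof of Theorem~\ref{thmmain} is now complete.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $E>0$ be small and let $E<E'\le2E$. Apply \eqref{low} with $K=1$, $E_0=2E$ and $I=\,]E,E']$, sum over $j$, and let $L\to\infty$. By Fatou's lemma, if the limit defining $N$ holds at $E$ and $E'$, then
\[
\frac{N(E')-N(E)}{E'-E}\le C\norm\rho_\infty\pa{16b\norm\rho_\infty E}^{r^d},\qquad r=\bigl\lfloor c(2E)^{-\frac12}\bigr\rfloor .
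\]
For small $E$ we have $16b\norm\rho_\infty E\le E^{1/2}$ and $r\ge\frac c2(2E)^{-1/2}$. Letting $E'\downarrow E$ proves the corollary.
\end{proof}

\begin{thebibliography}{CGK3}

\bibitem[A]{A} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[CGK]{CGK} J.-M.~Combes, F.~Germinet, A.~Klein, Local Wegner and Lifshitz tails estimates for the density of states for continuous random Schr\"odinger operators, arXiv:1111.4674.

\bibitem[CGK2]{CGK2} J.-M.~Combes, F.~Germinet, A.~Klein, Poisson statistics for eigenvalues of continuum random Schr\"odinger operators, Anal. PDE \textbf{3} (2010), 49--80.

\bibitem[CGK3]{CGK3} J.-M.~Combes, F.~Germinet, A.~Klein, Lifshitz tails estimate for the density of states of the Anderson model, RIMS K\^oky\^uroku Bessatsu \textbf{B27} (2011), 1--9.

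\bibitem[CH]{CH} J.-M.~Combes, P.~D.~Hislop, Localization for some continuous, random Hamiltonians in $d$-dimensions, J. Funct. Anal. \textbf{124} (1994), 149--180.

\bibitem[CH2]{CH2} J.-M.~Combes, P.~D.~Hislop, Some remarks on spectral averaging and the local density of states for random Schr\"odinger operators on $L^2(\R^d)$, arXiv:2010.02679.

\bibitem[CHK]{CHK} J.-M.~Combes, P.~D.~Hislop, F.~Klopp, An optimal Wegner estimate and its application to the global continuity of the integrated density of states for random Schr\"odinger operators, Duke Math. J. \textbf{140} (2007), 469--498.

\bibitem[GK1]{GKboot} F.~Germinet, A.~Klein, Bootstrap multiscale analysis and localization in random media, Comm. Math. Phys. \textbf{222} (2001), 415--448.

\bibitem[GK2]{GKdecay} F.~Germinet, A.~Klein, Operator kernel estimates for functions of generalized Schr\"odinger operators, Proc. Amer. Math. Soc. \textbf{131} (2003), 911--920.

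\bibitem[KM]{KM} W.~Kirsch, F.~Martinelli, Large deviations and Lifshitz singularity of the integrated density of states of random Hamiltonians, Comm. Math. Phys. \textbf{89} (1983), 27--40.

\bibitem[KS1]{KS1} W.~Kirsch, B.~Simon, Lifshitz tails for periodic plus random potentials, J. Stat. Phys. \textbf{42} (1986), 799--808.

\bibitem[KS2]{KS2} W.~Kirsch, B.~Simon, Comparison theorems for the gap of Schr\"odinger operators, J. Funct. Anal. \textbf{75} (1987), 396--410.

\bibitem[KoS]{KoS} S.~Kotani, B.~Simon, Localization in general one-dimensional random systems. II. Continuum Schr\"odinger operators, Comm. Math. Phys. \textbf{112} (1987), 103--119.

\bibitem[M]{M} G.~A.~Mezincescu, Lifschitz singularities for periodic operators plus random potentials, J. Stat. Phys. \textbf{49} (1987), 1181--1190.

\bibitem[PF]{PF} L.~Pastur, A.~Figotin, \emph{Spectra of Random and Almost-Periodic Operators}, Springer, 1992.

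\bibitem[RS]{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem[S]{S} B.~Simon, Lifschitz tails for the Anderson model, J. Stat. Phys. \textbf{38} (1985), 65--76.

\bibitem[W]{W} F.~Wegner, Bounds on the density of states in disordered systems, Z. Phys. B \textbf{44} (1981), 9--15.

\end{thebibliography}

\end{document}
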